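\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{{\rm in}}

\title{\bf Quadratic Sagbi Bases for Del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sturmfels and Xu showed by computer that Cox rings of del Pezzo surfaces
degenerate, through sagbi bases, to toric algebras defined by quadrics.
We give a short proof by hand which covers four to eight points at once.
The points collide in pairs, so that the surface acquires a torus action.
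Both the sagbi property and the quadratic relations then come from moving
a $(-2)$-curve between the limits of two generators.
\end{abstract}

\section{Points in the plane}

Let $K=\Q(t)$ and $4\le n\le 8$. Consider a $3\times n$-matrix of rank three
over $K$, with columns $a_1,\ldots,a_n$ and kernel $G\subset K^n$. A vector
$\lambda\in G$ acts on $R=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$ by fixing $x_j$
and adding $\lambda_jx_j$ to $y_j$. The ring of invariants $R^G$ is the
{\em Cox-Nagata ring}. Its elements of degree $r$ in $y$, and of degree $u_j$
in the pair $(x_j,y_j)$ for each $j$, are the polynomials
\begin{equation}\label{nagata}
x_1^{u_1}\cdots x_n^{u_n}\cdot
f\Bigl(\frac{y_1}{x_1}a_1+\cdots+\frac{y_n}{x_n}a_n\Bigr),
\end{equation}
where $f\in K[z_1,z_2,z_3]$ is a form of degree $r$ with multiplicity at least
$r-u_j$ at the point $a_j\in\PP^2$. Indeed, invariance means that the ratios
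$Y_j=y_j/x_j$ enter only through $\sum Y_ja_j$, and the degree of
$f(\sum Y_ja_j)$ in $Y_j$ is $r$ minus the multiplicity of $f$ at $a_j$.
This is Nagata's identification of $R^G$ with the Cox ring of the blow-up
$X_G$ of the $n$ points; see \cite[\S 2]{SX}. The polynomial (\ref{nagata})
is a section of the class $rL-\sum(r-u_j)E_j$, where $L$ is the class of a
line and the $E_j$ are the exceptional classes. We call $G$ {\em generic} if
the points are in general position, so that $X_G$ is a del Pezzo surface.

The {\em initial form} $\ini(F)$ of a nonzero polynomial $F$ over $K$ is the
coefficient of the lowest power of $t$ in $F$. A subset of $R^G$ is a
{\em sagbi basis} if its initial forms are monomials which generate the
$\Q$-algebra $\ini(R^G)$ spanned by all initial forms of $R^G$. The subspace
$G$ is {\em sagbi} if some minimal generating set of $R^G$ is a sagbi basis.
We then write $I^G$ for the ideal of relations among these generators and
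$\ini(I^G)$ for its ideal of initial forms. Our aim is a new proof of the
following result.

\begin{thm}[Sturmfels-Xu {\cite[Theorem 6.1]{SX}}]\label{main}
For $4\le n\le 8$, some generic subspace $G$ of codimension three in $K^n$
is sagbi, with $\ini(I^G)$ a toric ideal generated by quadrics.
\end{thm}

The statement in \cite{SX} reads ``$3$-dimensional'', but the subspaces
constructed there are kernels of $3\times n$-matrices, like ours.
We shall take the first $n$ columns of
\begin{equation}\label{matrix}
A(\eps)=\left(\begin{bmatrix}
1&1&0&0&1&1&0&\eps t\\
0&t&1&0&0&t&1&\eps\\
0&0&0&1&\eps&\eps&\eps&1
\end{bmatrix}+\eps^2B\right)\cdot{\rm diag}(1,t,1,1,t,t,t,t),
\end{equation}
where $B\in\Q^{3\times8}$ is general and $\eps=t^k$ with $k\gg0$.
As in \cite{SX}, the theorem yields the conjecture of Batyrev and Popov
\cite{BP} for general points.

\begin{cor}\label{BPcor}
In characteristic zero, the Cox ring of the blow-up of $\PP^2$ at $n\le8$
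general points is defined by quadrics.
\end{cor}

The proof of Theorem \ref{main} in \cite{SX} treats each $n$ separately.
For $n=8$ it starts from the known list of $242$ generators and finds $17399$
binomial relations in a computation lasting about two days. We know of no
earlier proof by hand for $n=7$ or $n=8$. Further sagbi bases for cubic
surfaces were found by computer in \cite{DGW}. There are cohomological proofs
of the Batyrev-Popov conjecture, by Laface and Velasco \cite{LV} for $n\le7$
and by Testa, V\'arilly-Alvarado and Velasco \cite{TVV} for $n=8$. These apply
to every del Pezzo surface in characteristic zero, so they give more than
Corollary \ref{BPcor}, but they do not produce a toric degeneration.

The paper is organized as follows. In Section 2 we study the surface $Y$
obtained at $\eps=0$, whose linear systems have evident monomial limits.
In Section 3 we identify the limits on $Y$ of the generators of $R^G$, and in
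Section 4 we show that the relations among these limits are quadratic.
Section 5 translates this into Theorem \ref{main}. That proof uses only
textbook facts on surfaces. In particular, it does not presuppose the
generators of $R^G$.

\section{Four pairs of points}

All our surfaces have the Picard lattice $\Z L+\Z E_1+\cdots+\Z E_n$, and curves
are considered over an algebraic closure of the ground field. We write
$H=3L-\sum E_j$ for the anticanonical class, and call $H\cdot D$ the
{\em degree} of $D$. A {\em line class} is a class of degree $1$ and square $-1$.
By the Hodge index theorem, nonzero classes of degree $0$ have negative square.
A class of degree $1$ has odd square, at most $1/(9-n)$. Hence
\begin{equation}\label{hodge}
H\cdot D=1\ \hbox{ and }\ D^2\ge0
\quad\Longrightarrow\quad n=8\ \hbox{ and }\ D=H.
\end{equation}

On a del Pezzo surface, each line class $E$ contains a unique curve, called a
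{\em line}, and a class is nef if it meets all lines non-negatively
\cite[Chapter 8]{Dol}. This determines the number $\psi(D)=h^0(D)$. It is zero
if $D$ has negative degree, it equals $\psi(D-E)$ if $D\cdot E<0$, and it
equals $1+D\cdot(D+H)/2$ if $D$ is nef, by Kodaira vanishing. So $\psi$ is
the same for all del Pezzo surfaces with given $n$, and it is invariant under
all isometries of the lattice that fix $H$.

We now define $Y$. The four lines
$$\ell_1=z_2,\qquad \ell_2=z_2-tz_1,\qquad \ell_3=z_1,\qquad \ell_4=z_1-tz_2$$
pass through $p_4=(0:0:1)$. The first three meet the line $z_3=0$ in
$p_1=(1:0:0)$, $p_2=(1:t:0)$ and $p_3=(0:1:0)$. For $1\le i\le4$, let $p_{4+i}$
be the point infinitely near to $p_i$ in the direction of $\ell_i$. Let $Y$ be
the blow-up of $\PP^2_K$ at $p_1,\ldots,p_n$, with total exceptional
classes $E_j$.

The ratio $z_1:z_2$ defines a fibration $Y\to\PP^1$. Its fibers have degree
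two, and we write $\Phi_i$ for the fiber $\ell_i=0$. The reducible fibers are
$\Phi_1,\Phi_2,\Phi_3$ and, if $n=8$, also $\Phi_4$. Let $\sigma$ and $\tau$ be
the strict transforms of the line $z_3=0$ and of the exceptional curve over
$p_4$. The curves $\sigma,\tau$ and the components of the reducible fibers
all have negative square. Let $M$ be the semigroup of effective divisors
supported on these curves.

For $Z\in M$, the image of $Z$ in $\PP^2$ has an equation $\varphi_Z$ which is
a product of powers of $z_3,\ell_1,\ldots,\ell_4$. Setting $t=0$ turns
$\varphi_Z$ into a monomial $z^v$. We put
$$\mu(Z)\,=\,(\hbox{class of }Z,\ v)\ \in\ {\rm Pic}(Y)\times\Z^3 .$$
The map $\mu$ is additive, so it extends to the group generated by $M$.
A {\em swap} replaces a summand $\Phi_i$ of a divisor in $M$ by the reducible
fiber $\Phi_j$, where $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$. Swaps preserve $\mu$.
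The next lemma is a special case of the description of Cox rings of surfaces
with a torus action \cite{AP,HS}.

\begin{lem}\label{swaps}
The map $\mu$ takes exactly $h^0(Y,D)$ values on the divisors in $M$ of class
$D$. Two divisors in $M$ with the same value are connected by swaps.
\end{lem}

\begin{proof}
Scaling $z_3$ fixes all the points $p_j$. Hence $\Gamma(Y,D)$ is the direct
sum of its subspaces $V_c$ of forms $z_3^c\,g(z_1,z_2)$. Take the divisor on $Y$
of a nonzero element of $V_c$, and remove from it as many complete fibers as
possible, say $h$. The remainder $Z_c$ lies in $M$. The ratio of two nonzero
elements of $V_c$ is a function on $\PP^1$, and $Z_c$ contains no complete
fiber. So the divisors of $V_c$ are exactly the sums of $Z_c$ and $h$ fibers,
and $\dim V_c=h+1$. Those in $M$ are $Z_c+\sum k_i\Phi_i$ with $\sum k_i=h$,
where $k_4=0$ if $n<8$. Their monomials are that of $Z_c$ times
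$z_2^{k_1+k_2}z_1^{k_3+k_4}$. Both assertions follow, because $c$ is the
exponent of $z_3$.
\end{proof}

In particular, each effective class has a member in $M$. So $Y$ has no
negative curves other than those listed above.

For $n=8$, we have $\Phi_i=\alpha_i+2C_i+\beta_i$ for $i\le3$, and
$\Phi_4=C_4+C_5$, where
$$\begin{array}{lll}
\alpha_i=E_i-E_{4+i},\quad & C_i=E_{4+i},\quad & \beta_i=L-E_4-E_i-E_{4+i},\\
C_4=L-E_4-E_8,\quad & C_5=E_8,\quad &
\sigma=L-E_1-E_2-E_3,\quad \tau=E_4-E_8.
\end{array}$$
The dual graph consists of the three paths $(\sigma,\alpha_i,C_i,\beta_i,\tau)$
and the path $(\sigma,C_4,C_5,\tau)$. The two divisors
$$N=C_4+2\sigma+\alpha_1+\alpha_2+\alpha_3
\qquad\hbox{and}\qquad
N'=C_5+2\tau+\beta_1+\beta_2+\beta_3$$
have class $H$, and their equations are $z_3^2\ell_4$ and $\ell_1\ell_2\ell_3$.

\begin{lem}\label{pencil}
The class $H$ is nef on $Y$. If $n=8$ then $|H|$ is the pencil spanned by
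$N$ and $N'$.
\end{lem}

\begin{proof}
For $n=8$ the divisors $N,N'$ have no common component, so $H$ is nef.
Nefness for $n<8$ follows by blowing down. Let $z_3^c\,g(z_1,z_2)$ be a cubic
through all eight points. Its restriction to $\ell_i=0$ vanishes twice at
$p_i$. If $c\le1$ then $\ell_1\ell_2\ell_3$ must divide $g$, and if $c\ge2$
then $\ell_4$ must divide $g$.
\end{proof}

By adjunction, each negative curve on $Y$ is therefore a $(-1)$-curve, of
degree $1$, or a $(-2)$-curve, of degree $0$. We call the $(-2)$-curves
{\em roots}. For $n=8$ they form two diagrams of type $D_4$, one inside $N$ and
one inside $N'$. The singular model of this surface appears in the
classification of Cheltsov and Prokhorov \cite{CP}.

Next we deform $Y$. As $B$ varies, the matrices (\ref{matrix}) are Zariski
dense over $K(\eps)$. We fix $B$ so that the columns of $A(\eps)$ are in
general position over that field. Let $\OO$ be the local ring of $K[\eps]$ at
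$\eps=0$. The columns are sections of $\PP^2_\OO$. Columns $i$ and $4+i$ both
specialize to $p_i$, and to first order in $\eps$ they separate along $\ell_i$.
We blow up the first four sections, and then the strict transforms of sections
$5,\ldots,n$. The result is a smooth projective family $\YY$ over $\OO$. Its
special fiber is $Y$ and its generic fiber is a del Pezzo surface $X$.
(Torsors over such families are studied in \cite{DH}.)
Semicontinuity gives
\begin{equation}\label{semicont}
h^0(Y,D)\,\ge\,\psi(D)\qquad\hbox{for all classes }D.
\end{equation}
The {\em limit} of a line on $X$ is the special fiber of its closure in $\YY$.
It is an effective divisor in the same class, and it is connected by Zariski's
connectedness theorem.

\section{Limits of lines}

An {\em atom} is a connected divisor $P\in M$ of degree $1$ with $P^2\ge-1$.
Thus an atom is one $(-1)$-curve plus a sum of roots, possibly empty.

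\begin{lem}\label{atoms}
Each line class contains exactly one atom, namely the limit of the line on
$X$. The only other atoms are $N$ and $N'$, for $n=8$.
\end{lem}

\begin{proof}
We first note that a divisor in $M$ of degree $1$ and non-negative square is
$N$ or $N'$. By (\ref{hodge}) it lies in the pencil $|H|$ and $n=8$. It is not
a single $(-1)$-curve, so it contains a root. Every root lies in $N$ or $N'$,
and distinct members of the pencil have no common component. This proves the
second assertion.

Since $H$ is nef, the limit of a line has the form $C+\rho$, where $C$ is an
irreducible curve of degree $1$ and $\rho$ is a sum of roots. If $C^2\ge0$ then
$C$ has class $H$, so $C$ is disjoint from $\rho$. Connectedness gives $\rho=0$,
which contradicts $(C+\rho)^2=-1$. Hence $C$ is a $(-1)$-curve and the limit is
an atom.

Suppose that two distinct atoms are linearly equivalent. Write them as
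$Z+\rho$ and $Z'+\rho$, with all three divisors effective and with $Z,Z'$
having no common component. Then $Z^2=Z\cdot Z'\ge0$. So $Z$ and $Z'$ have
degree $1$, they are $N$ and $N'$, and $\rho$ is a sum of roots. The roots in
$N'$ are disjoint from $N$. As $N+\rho$ is connected, $\rho$ contains none of
them. By symmetry it contains no root in $N$. Thus $\rho=0$, and the class of
our atoms is $H$.
\end{proof}

\begin{lem}\label{string}
If $P$ is an atom, $\alpha$ is a root, and $j$ is an integer between $0$ and
$P\cdot\alpha$ inclusive, then $P+j\alpha$ is an atom.
\end{lem}

\begin{proof}
Put $b=P\cdot\alpha$. We have $(P+j\alpha)^2=P^2+2j(b-j)\ge-1$. This settles
the case $b\ge0$, since $\alpha$ meets $P$ when $j>0$. If $b<0$ then $P$ lies
in a line class, and so does $P+b\alpha$. Let $Q$ be the atom in the latter
class. Since $Q\cdot\alpha=-b>0$, the first case shows that $Q-b\alpha$ is an
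atom, which equals $P$ by Lemma \ref{atoms}. It also shows that
$P+j\alpha=Q+(j-b)\alpha$ is an atom.
\end{proof}

Let $W$ be the group generated by the reflections
$s_\alpha(Z)=Z+(Z\cdot\alpha)\alpha$ in the roots. It acts on the group
generated by $M$, and it permutes the atoms by Lemma \ref{string}. If $Z$ and
$Z'$ have the same class then $s_\alpha Z-s_\alpha Z'=Z-Z'$. Hence
\begin{equation}\label{weyl}
\mu(Z)=\mu(Z')\quad\Longleftrightarrow\quad\mu(wZ)=\mu(wZ')
\qquad\hbox{for }w\in W.
\end{equation}
A class $D$ is {\em dominant} if $D\cdot\alpha\ge0$ for all roots $\alpha$.
The $W$-orbit of any class is finite, because $H^\perp$ is negative definite.
It contains a dominant class, namely any member that has the smallest
intersection number with a fixed ample class on $Y$.

\begin{lem}\label{sum}
Every divisor $Z\in M$ of dominant class is a sum of atoms.
\end{lem}

\begin{proof}
Each $(-1)$-curve is an atom. So we can write $Z=Z'+\rho$, where $Z'$ is a sum
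of atoms and $\rho$ is a sum of as few roots as possible. If $\rho\ne0$ then
$Z'\cdot\rho=Z\cdot\rho-\rho^2>0$. Hence $P\cdot\alpha>0$ for one of the atoms
$P$ and some root $\alpha$ in $\rho$. Replacing $P$ by the atom $P+\alpha$
makes $\rho$ smaller, a contradiction.
\end{proof}

\begin{prop}\label{count}
For every class $D$, the map $\mu$ takes at least $\psi(D)$ values on the sums
of atoms that have class $D$.
\end{prop}

\begin{proof}
Both $\psi(D)$ and the number of values are invariant under $W$, the latter by
(\ref{weyl}). For dominant $D$, combine Lemmas \ref{swaps} and \ref{sum} with
(\ref{semicont}).
\end{proof}

\section{Quadratic moves}

A {\em move} on a multiset of atoms replaces two members $P,Q$ by atoms $P',Q'$
with $\mu(P+Q)=\mu(P'+Q')$. The basic example is to transfer a root from $P$
to $Q$. Exchanging roots between weights is a familiar device. Gashi and
Schedler \cite{GS} proved normality and quadratic generation for Cayley sums of
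weight polytopes, and Lemmas \ref{sum} and \ref{common} are elementary relatives
of their results. The plan of reaching a common generator and cancelling it is
related to the connectivity method of \cite{LV}.

\begin{lem}\label{common}
Suppose that the sums of two multisets of atoms have the same dominant class
$D$ and contain a common $(-1)$-curve $C$. Then moves can be applied so that
the two multisets have an atom in common.
\end{lem}

\begin{proof}
In each multiset, mark an atom $P$ that contains $C$. As long as there are a
root $\alpha$ and another member $Q$ such that $P-\alpha$ is an atom and
$Q\cdot\alpha>0$, replace $P,Q$ by $P-\alpha,\,Q+\alpha$. This is a move by
Lemma \ref{string}. The marked atom shrinks, so the process stops. At that point
\begin{equation}\label{stop}
0\,\le\, D\cdot\alpha\,\le\, P\cdot\alpha
\qquad\hbox{whenever $P-\alpha$ is an atom.}
\end{equation}
Since $P\cdot\alpha<0$ would make $P-\alpha$ an atom, $P$ is dominant.
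If $P\ne C$ then $C$ meets the rest of $P$, so $P\cdot C\ge0$, and hence
$P^2\ge0$. Thus the marked atom ends up as $C$, $N$ or $N'$.

If the two marked atoms agree then we are done. This is always so for $n<8$.
Otherwise, as $N$ and $N'$ have no common component, one marked atom is $C$ and
the other is, say, $N$. For each root $\alpha$ in $N$, the divisor $N-\alpha$
is connected and has square $-1$, so it is an atom. Now (\ref{stop}) gives
$D\cdot\alpha=0$ for all these roots.

This allows us to enlarge the marked atom $C$ until it equals $N$. Suppose it
has reached $P=N-\rho$, where $\rho$ is a nonempty sum of roots. Then
$P\cdot\rho=-\rho^2>0$, so $P\cdot\alpha>0$ for some root $\alpha$ in $\rho$.
Since $D\cdot\alpha=0$, another member $Q$ has $Q\cdot\alpha<0$. We replace
$P,Q$ by $P+\alpha,\,Q-\alpha$, which makes $\rho$ smaller.
\end{proof}

\begin{prop}\label{moves}
Any two multisets of atoms whose sums $Z,Z'$ satisfy $\mu(Z)=\mu(Z')$ are
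connected by moves.
\end{prop}

\begin{proof}
We use induction on the common degree $m$ of $Z$ and $Z'$, which is the number
of atoms. The map $\mu$ is injective on atoms, by Lemma \ref{atoms} and because
$N,N'$ have the monomials $z_1z_3^2$ and $z_1z_2^2$. This covers $m\le1$, and
for $m=2$ one move suffices.

Let $m\ge3$. By (\ref{weyl}) we may assume that the class of $Z$ is dominant.
By Lemma \ref{swaps}, a chain of swaps leads from $Z$ to $Z'$. By Lemma
\ref{sum}, each divisor in this chain is a sum of atoms. So it is enough to
treat the case where $Z$ and $Z'$ are equal or differ by one swap. They then
have a common part of degree at least $m-2>0$, which contains a $(-1)$-curve.
Lemma \ref{common} produces a common atom. We remove it from both multisets and
apply the induction hypothesis.
\end{proof}

\section{The sagbi basis}

It remains to lift the atoms to elements of a Cox-Nagata ring.

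\begin{proof}[Proof of Theorem \ref{main}]
Each atom $P$ is the special fiber of the divisor of a section on $\YY$. For
line classes this is Lemma \ref{atoms}. For $N$ and $N'$, note that the free
$\OO$-module $\Gamma(\YY,H)$ has rank $\psi(H)=2$ and that its reduction modulo
$\eps$ injects into $\Gamma(Y,H)$. This injection is onto by Lemma \ref{pencil}.
If $P$ has class $rL-\sum(r-u_j)E_j$, then our section is a form
$f_P\in\OO[z_1,z_2,z_3]$ of degree $r$, with multiplicity at least $r-u_j$ at
the $j$-th column of $A(\eps)$. We scale it so that
$f_P\equiv\varphi_P$ modulo $\eps$.

Now substitute $\eps=t^k$. A nonzero element of $K(\eps)$ remains defined and
nonzero for $k\gg0$, and an element of $\eps\OO$ acquires positive order in $t$.
Only finitely many elements concern us. So for $k\gg0$ the first $n$ columns
$a_j$ of $A(t^k)$ are in general position, and $f_P\equiv\varphi_P$ modulo $t$
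for all atoms $P$. Let $G$ be the kernel of these $n$ columns, and let
$F_P\in R^G$ be the image of $f_P$ under (\ref{nagata}). Modulo $t$, the columns
$a_1,a_3,a_4$ are the unit vectors and all other columns are zero. If $z^v$ is
the monomial of $P$, then
\begin{equation}\label{initial}
F_P\ \equiv\ x_1^{u_1}\cdots x_n^{u_n}\cdot
\Bigl(\frac{y_1}{x_1}\Bigr)^{v_1}
\Bigl(\frac{y_3}{x_3}\Bigr)^{v_2}
\Bigl(\frac{y_4}{x_4}\Bigr)^{v_3}
\pmod t .
\end{equation}
Thus $\ini(F_P)$ is a monomial. Two products of the $F_P$ have the same initial
monomial if and only if the corresponding sums of atoms have the same value
of~$\mu$.

By Proposition \ref{count}, in each class $D$ we can choose
$\psi(D)=\dim_K R^G_D$ products of the $F_P$ with distinct initial monomials.
Any nontrivial $K$-linear combination of the chosen products has as its initial
form a nontrivial $\Q$-linear combination of their initial monomials. So the
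chosen products are a basis of $R^G$, and their initial monomials are a basis of
$\ini(R^G)$. Hence the $F_P$ generate $R^G$ and form a sagbi basis. They are
linearly independent and all have anticanonical degree one, so they generate
minimally. This shows that $G$ is sagbi.

Let $J$ be the toric ideal of relations among the monomials $\ini(F_P)$.
It is spanned by binomials, and Proposition \ref{moves} says that it is
generated by quadrics. Reduction modulo $t$ gives $\ini(I^G)\subseteq J$.
Passing to initial forms preserves the dimension of a finite-dimensional vector
space, and the quotients by $I^G$ and $J$ both have Hilbert function $\psi$.
Therefore $\ini(I^G)=J$.
\end{proof}

The word ``generic'' may be read more strictly at no cost. By the choice of $B$
and $k$, our matrix can be placed in any prescribed nonempty Zariski open set
of $3\times n$-matrices over $K$.

\begin{proof}[Proof of Corollary \ref{BPcor}]
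For $n\le3$ the surface is toric and there are no relations. For $n\ge4$,
take $G$ as above and lift the quadrics that generate $J$ to quadrics in $I^G$.
The ideal generated by the lifts has initial ideal containing $J$, so it equals
$I^G$ by counting dimensions.

To pass from this configuration to a general one, we use that the Cox ring of
every del Pezzo surface in our range is generated in degree one
(\cite[Theorem 3.2]{BP}, completed for $n=8$ in \cite{TVV}). These rings form a
flat family over the irreducible space of configurations in general position.
The algebra defined by their quadratic relations alone has Hilbert function at
least $\psi$, with equality exactly when these relations suffice. We have found
one point with equality. Equality then holds at the generic point by
semicontinuity, and on a dense open set by generic freeness.
\end{proof}

We close by showing how an initial monomial is read off from the dual graph.

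\begin{example}
Let $n=8$ and consider the line class $2H-E_1$. Its generator comes from a
sextic with one triple point and seven double points. The atom in this class is
$$P\,=\,C_1+2\sigma+\alpha_1+\alpha_2+\alpha_3+2\tau+2\beta_1+\beta_2+\beta_3 .$$
The components not contracted in $\PP^2$ are $\sigma$ and the $\beta_i$, so
$\varphi_P=z_3^2\ell_1^2\ell_2\ell_3$. Here $v=(1,3,2)$ and
$u=(3,4,\ldots,4)$, and (\ref{initial}) gives
$$\ini(F_P)\,=\,x_1^2x_2^4x_3x_4^2x_5^4x_6^4x_7^4x_8^4\,y_1y_3^3y_4^2 .$$
The equation of the sextic itself is never needed. \qed
\end{example}

\begin{thebibliography}{99}

\bibitem{AP} K.~Altmann and L.~Petersen: Cox rings of rational complexity one
$T$-varieties, {\tt arXiv:1009.0478}.

\bibitem{BP} V.~Batyrev and O.~Popov: The Cox ring of a del Pezzo surface,
in {\em Arithmetic of Higher-Dimensional Algebraic Varieties},
Progr. Math. {\bf 226}, Birkh\"auser, 2004, 85--103.

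\bibitem{CP} I.~Cheltsov and Y.~Prokhorov: Del Pezzo surfaces with infinite
automorphism groups, {\tt arXiv:2007.14202}.

\bibitem{DH} U.~Derenthal and N.~Hoffmann: Degeneration of torsors over
families of del Pezzo surfaces, {\tt arXiv:1601.00685}.

\bibitem{Dol} I.~Dolgachev: {\em Classical Algebraic Geometry: A Modern View},
Cambridge University Press, 2012.

\bibitem{DGW} M.~Donten-Bury, P.~G\"orlach and M.~Wrobel: Towards classifying
toric degenerations of cubic surfaces, {\tt arXiv:1909.06690}.

\bibitem{GS} Q.~Gashi and T.~Schedler: Normality and quadraticity for special
ample line bundles on toric varieties arising from root systems,
{\tt arXiv:1102.4083}.

\bibitem{HS} J.~Hausen and H.~S\"u\ss: The Cox ring of an algebraic variety
with torus action, {\em Adv. Math.} {\bf 225} (2010) 977--1012.

\bibitem{LV} A.~Laface and M.~Velasco: Picard-graded Betti numbers and the
defining ideals of Cox rings, {\tt arXiv:0707.3251}.

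\bibitem{SX} B.~Sturmfels and Z.~Xu: Sagbi bases of Cox-Nagata rings,
{\em J. Eur. Math. Soc.} {\bf 12} (2010) 429--459, {\tt arXiv:0803.0892}.

\bibitem{TVV} D.~Testa, A.~V\'arilly-Alvarado and M.~Velasco: Cox rings of
degree one del Pezzo surfaces, {\em Algebra Number Theory} {\bf 3} (2009)
729--761.

\end{thebibliography}
\end{document}
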